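\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\tgen}{\tau_{\mathrm{gen}}}
\DeclareMathOperator{\ed}{ed}
\newcommand{\edd}[1]{\ed^{[#1]}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divv}{div}

\title[The first jump degree: a L\"uroth argument]{The first jump degree of cyclic $p$-groups in characteristic $p$: a L\"uroth argument}
\author{Claude}
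\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic $p$, Shukla proved that the least degree of an extension reducing the generic $\Z/p^n$-torsor to one parameter is $p^{n-1}$, and that the least such degree prime to $p$ is $(p^{2n-1}+1)/(p+1)$. We give short, self-contained proofs of both theorems. A reduction to one parameter determines a single monic invariant polynomial. The group moves its first nonconstant coefficient only by additive constants, and the bound $p^{n-1}$ follows at once. Twisted curves, Picard schemes, projective representations, Riemann--Roch and Schmid's ramification formula are not needed. The same argument determines the first jump degree of every finite $p$-group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $k$ of characteristic $p>0$, and put $G=\Z/p^n$. The essential dimension $\ed_k(\tau)$ of a $G$-torsor $\tau$ over a field $F\supseteq k$ is the least transcendence degree over $k$ of an intermediate field to which $\tau$ descends. For the generic torsor $\tgen$, whose base field is $K=k(s_0,\dots,s_{n-1})$, Ledet's conjecture predicts the value $n$ \cite{Ledet04}. A suitable finite extension of $K$ lowers the value to $1$, and by a theorem of Reichstein and Vistoli its degree can be taken prime to $p$ \cite{RV18}. The cost of such a reduction is measured by Shukla's \emph{finite-degree profile} \cite{PA},
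\[
\edd d_k(\tau)=\min\{\ed_k(\tau\otimes_FF'):[F':F]\le d\},
\]
a variant of an invariant of Farb and Wolfson \cite{FW25}. The \emph{first jump degree} $d_1(\tau)$ is the least degree of a field extension $F'/F$ with $\ed_k(\tau\otimes F')\le1$, and $d_1^{(p')}(\tau)$ is the least such degree prime to $p$. The two main theorems of \cite{PB} compute these numbers for $\tgen$. We know of no other proofs of them, and the purpose of this paper is to give simpler ones.

\subsection*{Results}
The first jump degree. The following is \cite[Thm.~1.1]{PB}.

\begin{theorem}[Theorem~\ref{thm:first}]\label{thm:introfirst}
For $n\ge2$, every finite extension $F'/K$ with $\ed_k(\tgen\otimes_KF')\le1$ has degree at least $p^{n-1}$. Moreover $\edd d_k(\tgen)\ge2$ for $d<p^{n-1}$, $d_1(\tgen)=p^{n-1}$, and $d_1^{(p')}(\tgen)\ge p^{n-1}+1$.
\end{theorem}

The proof in \cite[\S4]{PB} first reduces to separable extensions and connected torsors, and represents $F'$ by a point on a twisted curve. Over the total space $L=k(z_0,\dots,z_{n-1})$ of $\tgen$ this gives a point of a Picard scheme, which is constant because an abelian variety acquires no new points over $L$. The degree of the resulting invariant divisor class is then estimated from the image and the kernel of a projective representation of $G$.

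We keep Shukla's insight that the rationality of $L$ should yield an invariant linear system on the curve, but we replace these steps by one polynomial. Let $E$ be the function field of the curve. The relations satisfied by the $z_i$ over $E$ form a principal ideal of $E[z]$. Since $G$ acts triangularly on the $z_i$, the monic generator $P$ of this ideal is invariant, and its first nonconstant coefficient $f$ satisfies $gf-f\in k$ for a generator $g$ of $G$. So $g^p$ fixes $f$. When $L\otimes_KF'$ is a field this gives
\[
p^{n-1}\le[E:k(f)]\le[F':K],
\]
where the second inequality holds because $P$ has as many zeros as poles. The general case differs only by the index of a subgroup. The device of examining the coefficients of $P$ comes from the classical proof of L\"uroth's theorem; for L\"uroth's theorem in several variables see \cite{Ig51,Sa53,OS22}.

The prime-to-$p$ jump degree. Put
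\[
l_n=l_n(p)=\frac{p^{2n-1}+1}{p+1}=1+(p-1)\sum_{j=1}^{n-1}p^{2j-1}.
\]
The same polynomial leads to \cite[Thm.~1.2]{PB}.

\begin{theorem}[Theorems~\ref{thm:lower} and~\ref{thm:upper}]\label{thm:introptp}
For $n\ge2$, every finite extension $F'/K$ of degree prime to $p$ with $\ed_k(\tgen\otimes_KF')\le1$ has degree at least $l_n$, and $d_1^{(p')}(\tgen)=l_n$.
\end{theorem}

The polar divisor of $P$ is invariant and free of base points by construction. This removes the first three steps of the proof of \cite[Thm.~5.11]{PB}, including the group cohomology. We retain from that proof the concluding argument at a fixed point. For the upper bound we retain from \cite[Thms.~5.6 and~5.9]{PB} the choice of curve, the reduction of an Artin--Schreier generator and the count of degrees in a fibre. The two ramification facts that \cite{PB} takes from Schmid's formula \cite{Sch37} are proved here directly, one by a trace and the other by a derivative.

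Other $p$-groups. The proof of Theorem~\ref{thm:introfirst} hardly uses that $G$ is cyclic. It also settles the first jump degree for the groups left open in \cite[\S9.3]{PB}.

\begin{theorem}[Theorem~\ref{thm:pgroup}]
Let $G\ne1$ be a finite $p$-group, and let $r$ be the least integer such that every subgroup of $G$ can be generated by $r$ elements. The generic $G$-torsor has $d_1=|G|/p^r$.
\end{theorem}

Roadmap. Section~\ref{sec:witt} fixes notation and recalls the easy bound $d_1\le p^{n-1}$. Section~\ref{sec:first} proves Theorem~\ref{thm:introfirst}. Section~\ref{sec:ptp} proves Theorem~\ref{thm:introptp}, Section~\ref{sec:pgroup} treats arbitrary $p$-groups, and Section~\ref{sec:open} notes the limits of the method. No result of \cite{PA} or \cite{PB} is used in any proof.

\section{Witt vectors and triangular actions}\label{sec:witt}

We write $W_n$ for the Witt vectors of length $n$, $V$ for the Verschiebung, $[t]=(t,0,\dots,0)$, and $\wp(y)=(y_0^p,\dots,y_{n-1}^p)-y$; see \cite{Witt37} and \cite[II, \S6]{Se79}. Addition has the form
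\begin{equation}\label{eq:add}
(a+b)_j=a_j+b_j+S_j(a_0,\dots,a_{j-1},b_0,\dots,b_{j-1}),
\end{equation}
where $S_j$ is an integer polynomial, homogeneous of weight $p^j$ if $a_i$ and $b_i$ have weight $p^i$.

Let $G=\Z/p^n=\langle g\rangle$. For a $k$-algebra $R$ and $a\in W_n(R)$, the equation $\wp y=a$ is a tower of $n$ Artin--Schreier equations. With the action $gy=y+1$ it defines a $G$-torsor $\tau_a$ over $R$, whose isomorphism class depends only on $a$ modulo $\wp W_n(R)$. The element $g^{p^j}$ fixes $y_0,\dots,y_{j-1}$ and sends $y_j$ to $y_j+1$. The generic torsor is $\tgen=\tau_s\colon\Spec L\to\Spec K$, where
\[
L=k(z_0,\dots,z_{n-1}),\qquad gz=z+1,\qquad s=\wp z,\qquad K=L^G=k(s_0,\dots,s_{n-1}).
\]

Call an action on the $k$-algebra $k[z]=k[z_0,\dots,z_{n-1}]$ \emph{triangular} if $hz_i-z_i\in k[z_0,\dots,z_{i-1}]$ for every group element $h$ and every $i$. By \eqref{eq:add}, the action above is triangular. Order the monomials lexicographically, comparing the exponents of $z_{n-1}$ first, then those of $z_{n-2}$, and so on. For a triangular action $hz_i$ has leading term $z_i$. Hence, for every monomial $\mu$,
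\begin{equation}\label{eq:tri}
h\mu=\mu+(\text{a $k$-linear combination of smaller monomials}).
\end{equation}

The next lemma is a case of \cite[Prop.~3.2]{PB}.

\begin{lemma}[truncation]\label{lem:trunc}
$d_1(\tgen)\le p^{n-1}$.
\end{lemma}
\begin{proof}
The equation $\wp x=(s_1,\dots,s_{n-1})$ has a solution in $W_{n-1}(F')$ for some $F'/K$ of degree at most $p^{n-1}$. Then $s=[s_0]+V\wp x=[s_0]+\wp Vx$, so $\tgen\otimes F'$ descends to $k(s_0)$.
\end{proof}

\section{An invariant polynomial and the first jump degree}\label{sec:first}

Before Theorem~\ref{thm:first}, $G$ may be any finite group acting faithfully and triangularly on $k[z]$, with $L=k(z)$, $K=L^G$ and $\tgen\colon\Spec L\to\Spec K$. The one fact about curves that we use is that the zeros and the poles of a nonconstant function $f$ on a smooth projective geometrically integral curve $X$ over a field $F$ both have total degree $[F(X):F(f)]$ \cite[Thm.~1.4.11]{St}.

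\begin{lemma}[unwinding the definition]\label{lem:witness}
Suppose that $F'/K$ is finite and $\ed_k(\tgen\otimes F')\le1$. Let $M$ be a field factor of $L\otimes_KF'$ and $H\le G$ its stabiliser. Then
\begin{equation}\label{eq:index}
[F':K]=[G:H]\,[M:L].
\end{equation}
If $H\ne1$, then $M$ contains an $H$-stable function field $E$ of one variable over $k$ on which $H$ acts faithfully.
\end{lemma}
\begin{proof}
The extension $M/F'$ is Galois with group $H$, so $|H|\,[F':K]=[M:K]=[M:L]\,|G|$. By hypothesis $L\otimes_KF'\cong T_0\otimes_{F_0}F'$ for a $G$-Galois algebra $T_0$ over a field $k\subseteq F_0\subseteq F'$ with $\trdeg_kF_0\le1$. We may take $F_0$ finitely generated over $k$. The image $E$ of $T_0$ in $M$ is an $H$-stable field, finite over $F_0$. Since $M=EF'$, the action of $H$ on $E$ is faithful. If $H\ne1$ this forces $E\ne k$, so $\trdeg_kE=1$.
\end{proof}

\begin{setup}\label{setup}
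In Lemma~\ref{lem:witness} assume $H\ne1$, and let $C$ be the smooth projective curve with $k(C)=E$. Let $H$ act diagonally on the polynomial ring $E[z]=E\otimes_kk[z]$. The inclusions of $E$ and $k[z]$ in $M$ define an equivariant homomorphism $E[z]\to M$. Its image has fraction field $EL\subseteq M$, of transcendence degree $n-1$ over $E$. So its kernel is a prime of height one, hence principal. Let
\[
P=\sum_\mu c_\mu\,\mu\qquad(c_\mu\in E)
\]
be the generator with leading coefficient $1$. Define a divisor on $C$ by
\[
D=\sum_{x\in C(k)}m_x\,x,\qquad m_x=-\min_\mu v_x(c_\mu).
\]
It is effective because one of the $c_\mu$ is $1$, and it bounds the polar divisor of every $c_\mu$.
\end{setup}

\begin{proposition}[equivariant L\"uroth lemma]\label{prop:luroth}
In Setup~\ref{setup}:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $hP=P$ for all $h\in H$.
\item Some coefficient $f\notin k$ of $P$ satisfies $hf-f\in k$ for all $h\in H$.
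\item $\deg D=[EL:L]$. In particular $[E:k(f)]\le[M:L]$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The kernel is $H$-stable, so $hP$ also generates it. By \eqref{eq:tri}, $hP$ has leading coefficient $1$.

(b) As $k[z]$ embeds in $M$, we have $P\notin k[z]$. Let $\mu$ be the largest monomial whose coefficient $f=c_\mu$ is not in $k$. By \eqref{eq:tri}, the coefficient of $\mu$ in $hP$ is $hf$ plus a $k$-linear combination of the $hc_\nu$ with $\nu>\mu$, and these lie in $k$. By (a) this coefficient equals $f$.

(c) Regard $P$ as a rational function on the curve $C_L=C\times_k\Spec L$, whose function field is the fraction field of $E[z]$. We compute its divisor along the fibres of $C_L\to C$.

Over $x\in C(k)$ lies a single point, of degree $1$. If $\pi$ is a uniformiser at $x$, then $\pi^{m_x}P$ is regular at this point, with value $\sum_\mu(\pi^{m_x}c_\mu)(x)\,\mu\in L$. The value is nonzero because the monomials are linearly independent over $k$. So $P$ has order $-m_x$ there.

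The remaining closed points of $C_L$ lie over the generic point of $C$. They are the maximal ideals of $E\otimes_kL$, the localisation of $E[z]$ at $k[z]\smallsetminus\{0\}$. In this ring $P$ generates the kernel of the map to $M$, whose image is finite over $L$ and is therefore the field $EL$. So among these points $P$ has no pole and exactly one zero, which is simple and has degree $[EL:L]$.

Equating the degrees of the zeros and the poles gives $\deg D=[EL:L]$. Finally, $[E:k(f)]$ is the degree of the polar divisor of $f$, which is at most $\deg D$.
\end{proof}

\begin{theorem}[the first jump degree]\label{thm:first}
Let $G=\Z/p^n$ with $n\ge2$. If $F'/K$ is finite and $\ed_k(\tgen\otimes F')\le1$, then $[F':K]\ge p^{n-1}$. Thus $\edd d_k(\tgen)\ge2$ for $d<p^{n-1}$, $d_1(\tgen)=p^{n-1}$, and $d_1^{(p')}(\tgen)\ge p^{n-1}+1$.
\end{theorem}
\begin{proof}
If $H=1$, then \eqref{eq:index} gives $[F':K]\ge p^n$. Otherwise let $h$ generate $H$, and take $f$ from Proposition~\ref{prop:luroth}. Then $hf=f+c$ with $c\in k$, so $h^pf=f$. The group $\langle h^p\rangle$ acts faithfully on $E$ and fixes $k(f)$, whence $[E:k(f)]\ge|H|/p$. Therefore
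\[
[F':K]=[G:H]\,[M:L]\ge[G:H]\,[E:k(f)]\ge|G|/p=p^{n-1}.
\]
The other assertions follow from this, Lemma~\ref{lem:trunc}, and $p\mid p^{n-1}$.
\end{proof}

\begin{remark}[an example]
Let $p=n=2$, and take the cubic extension $F'=K(u)$, $u(u+1)(u+s_0)=s_1$, of \cite[\S6]{PB}. One can take $E=k(y_0,y_1)$ with $y_0=z_0+u$ and $y_1=z_1+z_0u$, so that $y_1^2+y_1=y_0^3+y_0^2$. Then $P=z_1+z_0^2+y_0z_0+y_1$ and $D=3\infty$. The first nonconstant coefficient is $f=y_0$, of degree $2$, and $gf=f+1$.
\end{remark}

\section{The prime-to-\texorpdfstring{$p$}{p} jump degree}\label{sec:ptp}

In this section $G=\Z/p^n=\langle g\rangle$ with $n\ge1$. Put $N_n=(p-1)\sum_{j=1}^{n-1}p^{n-1-j}l_j$. From $N_1=0$ and $N_{n+1}=pN_n+(p-1)l_n$ one gets $N_n=(p^{2n-2}-1)/(p+1)$, and so
\begin{equation}\label{eq:numbers}
l_n=1+pN_n=p^{2n-2}-N_n .
\end{equation}

\subsection{The lower bound}\label{ss:lower}
Let $G$ act faithfully on a smooth projective curve with function field $E$, fixing a point $\infty$. For $0\le j\le n$ let $E_j$ be the fixed field of $g^{p^j}$, and let $v_j$ be its normalised valuation below $\infty$. The tower is totally ramified there, so $v_n=p^{n-j}v_j$ on $E_j$.

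For $j\ge1$ the element $\sigma_j=g^{p^{j-1}}$ generates $\Gal(E_j/E_{j-1})$. Choose a uniformiser $\pi\in E_j$, write $\sigma_j\pi=\pi(1+\varepsilon)$, and let $b_j=v_j(\varepsilon)$ be the ramification break of this layer. As $k^\times$ has no $p$-torsion, $b_j\ge1$. Expanding $f\in E_j^\times$ in powers of $\pi$ and using $\sigma_j\pi^i-\pi^i=\pi^i((1+\varepsilon)^i-1)$, we obtain
\begin{equation}\label{eq:break}
v_j(\sigma_jf-f)\ge v_j(f)+b_j,\qquad\text{with equality if }p\nmid v_j(f).
\end{equation}
The same expansion gives $v_n(hf-f)>v_n(f)$ for all $h\in G$ and $f\in E^\times$.

The following bound is a classical consequence of \cite{Sch37}. Our proof uses the element of trace one that underlies Albert's construction of cyclic extensions \cite{Al34}.

\begin{lemma}[the last break]\label{lem:break}
$b_n\ge l_n$.
\end{lemma}
\begin{proof}
We have $b_1\ge1=l_1$. Let $n\ge2$. By induction, applied to the fields $E_j$, we may assume $b_j\ge l_j$ for $j<n$.

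By Artin--Schreier theory there is $y\in E$ with $\sigma_ny=y+1$, and by \eqref{eq:break} any such $y$ has $v_n(y)\le-b_n$. Choose $y$ with $v_n(y)$ maximal. Then $p\nmid v_n(y)$, since otherwise we could cancel its leading term by an element of $E_{n-1}$. So $v_n(y)=-b_n$. The element $a=gy-y$ is fixed by $\sigma_n$, hence lies in $E_{n-1}$, and $v_n(a)\ge1-b_n$.

In $\F_p[G]$ we have $\sigma_j-1=(g-1)^{p^{j-1}}$. Therefore
\[
1=(\sigma_n-1)y=(\sigma_1-1)^{p-1}\cdots(\sigma_{n-1}-1)^{p-1}a .
\]
The operator $(\sigma_j-1)^{p-1}$ maps $E_j$ into $E_{j-1}$, because $(\sigma_j-1)^p$ vanishes on $E_j$. By \eqref{eq:break} it raises $v_n$ on $E_j$ by at least $(p-1)p^{n-j}b_j$. Taking valuations and using \eqref{eq:numbers},
\[
0\ge1-b_n+(p-1)\sum_{j=1}^{n-1}p^{n-j}b_j\ge1-b_n+pN_n=l_n-b_n .\qedhere
\]
\end{proof}

\begin{theorem}[the lower bound]\label{thm:lower}
If $F'/K$ has finite degree prime to $p$ and $\ed_k(\tgen\otimes F')\le1$, then $[F':K]\ge l_n$.
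\end{theorem}
\begin{proof}
By \eqref{eq:index}, $H=G$, so Setup~\ref{setup} applies. By Proposition~\ref{prop:luroth}(c), $\deg D$ divides $[F':K]$. Let $\Lambda\subset E$ be the $k$-span of the coefficients of $P$. Comparing coefficients in $P=hP$ gives $\Lambda\subseteq h\Lambda$ for all $h\in G$. So $\Lambda$ is $G$-stable, and $D$ is $G$-invariant because $m_x=-\min_{w\in\Lambda}v_x(w)$.

Every orbit with more than one point has size divisible by $p$, whereas $p\nmid\deg D$. Hence there is a $G$-fixed point $\infty$ with $p\nmid m_\infty$. Choose $w\in\Lambda$ of order $-m_\infty$ at $\infty$. By \eqref{eq:break}, the element $w'=\sigma_nw-w$ of $\Lambda$ is nonzero, of order $b_n-m_\infty$. The effective divisor $\divv(w')+D$ thus has multiplicity $b_n$ at $\infty$, and Lemma~\ref{lem:break} gives
\[
[F':K]\ge\deg D\ge b_n\ge l_n .\qedhere
\]
\end{proof}

\subsection{The upper bound}
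Let $A_n=k[t,y_0,\dots,y_{n-1}]$ be the coordinate ring of the torsor $\wp y=[t]$ over $k[t]$, and let $\Ubar_n$ be the smooth completion of $\Spec A_n$. The quotient curve $y_0^p-y_0=t$ has a single point over $t=\infty$. So the stabiliser of a point of $\Ubar_n$ over $t=\infty$ maps onto $G/\langle g^p\rangle$, and therefore equals $G$. It follows that there is only one such point, denoted $\infty$, and that $\Ubar_n$ is connected. We use the notation of Section~\ref{ss:lower} for this curve. The field $E_j$ is the fraction field of $A_j=k[t,y_0,\dots,y_{j-1}]$.

The next statement is contained in \cite[Thm.~5.6]{PB}. For the general relation between breaks and pole numbers on such covers see \cite{KK19}.

\begin{lemma}[a function with pole order $l_n$]\label{lem:function}
On $\Ubar_n$ one has $b_n=l_n$, and there is $x_n\in A_n$ with $v_n(x_n)=-l_n$.
\end{lemma}
\begin{proof}
For $n=1$ take $x_1=y_0$ and use \eqref{eq:break}. Let $n\ge2$ and assume the lemma for all smaller indices. Write $q=p^{n-1}$, $N=N_n$ and $v=v_{n-1}$, so that $v(t)=-q$.

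Step 1: every integer $\ge N$ equals $-v(\beta)$ for some $\beta\in A_{n-1}$. The $q$ products $\prod_{j=1}^{n-1}x_j^{e_j}$ with $0\le e_j<p$ have pole orders $\sum_je_jp^{n-1-j}l_j\le N$. These are distinct modulo $q$ because $p\nmid l_j$. Now multiply by powers of $t$.

Step 2: the element $\gamma=y_{n-1}^p-y_{n-1}$ of $A_{n-1}$ satisfies
\begin{equation}\label{eq:est}
v(\gamma)\ge-p\,l_n,\qquad v(d\gamma)\ge-l_n-1 .
\end{equation}
Give $t$ weight $1$ and $y_j$ weight $p^j$. By \eqref{eq:add}, the equations of the curve are $y_j^p-y_j=\gamma_j$, with $\gamma_j$ a homogeneous polynomial of weight $p^j$ in $t,y_0,\dots,y_{j-1}$. Induction on $j$ gives $v(y_j)\ge-qp^j$ for $j\le n-2$. So a homogeneous polynomial of weight $e$ in $t,y_0,\dots,y_{n-2}$ has valuation at least $-qe$. In particular $v(\gamma)\ge-q^2=-l_n-N\ge-p\,l_n$.

By the chain rule and induction on $j$, the derivative $dy_j/dt=-d\gamma_j/dt$ is a homogeneous polynomial of weight $p^j-1$ in $t,y_0,\dots,y_{j-1}$. Hence $v(d\gamma/dt)\ge-q(q-1)$. The layer $E_j/E_{j-1}$ has different exponent $(p-1)(b_j+1)$ at infinity, by Hilbert's formula \cite[IV, \S1, Prop.~4]{Se79}, and $dt$ has a double pole on the $t$-line. Therefore
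\[
v(dt)=-2q+\sum_{j=1}^{n-1}p^{n-1-j}(p-1)(l_j+1)=N-q-1 .
\]
Adding, we get $v(d\gamma)\ge N-q^2-1=-l_n-1$ by \eqref{eq:numbers}.

Step 3: reduction. Among the $x\in y_{n-1}+A_{n-1}$ for which $\gamma=x^p-x$ satisfies \eqref{eq:est}, choose one with $m=-v_n(x)$ least. Since $\sigma_nx=x+1$, \eqref{eq:break} and Lemma~\ref{lem:break} give $m\ge b_n\ge l_n>pN$. Also $v(\gamma)=-m$, so $m\le p\,l_n$.

Suppose $p\mid m$. Step~1 provides $\beta\in A_{n-1}$ with $v(\beta)=-m/p$, and after scaling $\beta$ we have $v_n(x-\beta)>-m$. Replacing $x$ by $x-\beta$ changes $\gamma$ to $\gamma-\beta^p+\beta$ and $d\gamma$ to $d\gamma+d\beta$. This preserves \eqref{eq:est}, because $v(\beta)\ge-l_n$, and so contradicts the choice of $x$.

Thus $p\nmid m$, and $v(d\gamma)=-m-1$. Now \eqref{eq:est} gives $m\le l_n$. Hence $m=b_n=l_n$, and we take $x_n=x$.
\end{proof}

\begin{theorem}[the upper bound]\label{thm:upper}
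Every $G$-torsor $\tau$ over a field $F\supseteq k$ satisfies $d_1^{(p')}(\tau)\le l_n$. In particular $d_1^{(p')}(\tgen)=l_n$.
\end{theorem}
\begin{proof}
Let $T$ be the Galois $F$-algebra of $\tau$, and choose $\theta\in T$ with $\sum_{h\in G}h\theta=1$. The element
\[
Q=\sum_{h\in G}hx_n\otimes h\theta=x_n\otimes1+\sum_{h\in G}(hx_n-x_n)\otimes h\theta
\]
of $A_n\otimes_kT$ is $G$-invariant. Each $hx_n-x_n$ has pole order less than $l_n$. So over every field factor of $T$ the function $Q$ has polar divisor $l_n\infty$, and its zeros have total degree $l_n$. Hence $B=(A_n\otimes_kT)/(Q)$ is a free $T$-module of rank $l_n$. By Galois descent, $B=B^G\otimes_FT$ and $\dim_FB^G=l_n$.

This dimension is the sum, with multiplicities, of the degrees of the residue fields of $B^G$. As $p\nmid l_n$, one residue field $F'$ has degree prime to $p$ and at most $l_n$. The equivariant homomorphism $A_n\to B\to F'\otimes_FT$ sends $t$ to some $t'\in F'$. It defines a morphism of $G$-torsors $\tau\otimes F'\to\tau_{[t']}$ over $F'$, which is necessarily an isomorphism. So $\tau\otimes F'$ descends to $k(t')$. The last assertion follows with Theorem~\ref{thm:lower}.
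\end{proof}

\section{The case of an arbitrary \texorpdfstring{$p$}{p}-group}\label{sec:pgroup}

Let $G\ne1$ be a finite $p$-group, $L$ the function field of a faithful representation of $G$ over $k$, $K=L^G$, and $\tgen\colon\Spec L\to\Spec K$ the generic torsor. The representation is unipotent, so the action is triangular in suitable coordinates. For $H\le G$ let $\Phi(H)=H^p[H,H]$ be the Frattini subgroup. By Burnside's basis theorem $[H:\Phi(H)]=p^{r(H)}$, where $r(H)$ is the least number of generators of $H$.

We write $\Gamma_F$ for the absolute Galois group of $F$. If $F$ has characteristic $p$, then $\mathrm{cd}_p\,\Gamma_F\le1$. Hence every continuous homomorphism from $\Gamma_F$ to a quotient of a finite $p$-group $H$ lifts to $H$ \cite[II, \S2.2, Prop.~3; I, \S3.4, Prop.~16]{Se97}.

\begin{theorem}[the first jump degree of a $p$-group]\label{thm:pgroup}
$d_1(\tgen)=|G|/p^r$, where $r=\max_{H\le G}r(H)$.
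\end{theorem}
\begin{proof}
Lower bound. Let $F'$, $M$ and $H$ be as in Lemma~\ref{lem:witness}. By \eqref{eq:index} we may assume $H\ne1$. For $f$ as in Proposition~\ref{prop:luroth}, the map $h\mapsto hf-f$ is a homomorphism $H\to(k,+)$. So $\Phi(H)$ fixes $f$, and
\[
[F':K]\ge[G:H]\,[E:k(f)]\ge[G:H]\,|\Phi(H)|\ge|G|/p^r .
\]

Upper bound. Choose $H$ with $r(H)=r$ and put $F=L^H$. The torsor $\tgen\otimes F$ is classified by a homomorphism $\varphi\colon\Gamma_F\to H\subseteq G$. Identify $H/\Phi(H)$ with the additive group of $\F_{p^r}\subset k$. By the additive form of Hilbert~90, the reduction of $\varphi$ modulo $\Phi(H)$ is $\rho\mapsto\rho\alpha-\alpha$ for some $\alpha\in F^{\mathrm{sep}}$. Then $F_0=k(\alpha^{p^r}-\alpha)$ is a subfield of $F$, and the same formula defines a homomorphism $\Gamma_{F_0}\to H/\Phi(H)$. Lift it to $H$, and let $\psi\colon\Gamma_F\to\Gamma_{F_0}\to H$ be the composite.

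Since $\varphi$ and $\psi$ agree modulo $\Phi(H)$, the rule $\rho\cdot u=\varphi(\rho)u\psi(\rho)^{-1}$ defines an action of $\Gamma_F$ on the set $\Phi(H)$. The stabiliser of $1$ is $\Gamma_{F'}$ for an extension with $[F':F]\le|\Phi(H)|$, and $\varphi=\psi$ on it. So $\tgen\otimes F'$ descends to $F_0$, which has transcendence degree at most $1$, and $[F':K]\le[G:H]\,|\Phi(H)|=|G|/p^r$.
\end{proof}

\section{Open questions}\label{sec:open}

For a descent to transcendence degree $2$, the ideal of relations in Setup~\ref{setup} has height $2$ and is not principal. So our argument, like that of \cite{PB}, does not decide Ledet's conjecture for any $n\ge3$. In dimension one, Lemmas~\ref{lem:break} and~\ref{lem:function} use that $G$ is cyclic, which leaves the following.

\begin{question}
What is $d_1^{(p')}(\tgen)$ for an arbitrary finite $p$-group, in terms of the structure of the group?
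\end{question}

\end{document}
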